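\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\hypRes}{hypRes}
\DeclareMathOperator{\ordRes}{ordRes}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\MHRL}{MHRL}
\DeclareMathOperator{\Char}{char}
\newcommand{\Vu}{\boldsymbol{u}}
\newcommand{\Vv}{\boldsymbol{v}}
\newcommand{\Vw}{\boldsymbol{w}}
\newcommand{\widevec}[1]{\overrightarrow{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
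\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stationarity]{A short proof of the stationarity of semistable reduction loci for iterated non-archimedean quadratic rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Okuyama proved that the point of the Berkovich line at which the $j$th iterate of a quadratic rational function has semistable reduction is eventually independent of $j$, and he located this point. In the main case he assumed that the residue characteristic is not $2$. We give a short proof that works in every residue characteristic. In the main case the function can be written as $A(z+\eps^2/z)$, where $A$ is a M\"obius transformation of good reduction, and then the two preimages of a point $y$ are congruent modulo $\eps$ to $0$ and $A^{-1}(y)$. This leads to a closed formula for the locus of every iterate, from which the theorem follows.
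\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a complete and algebraically closed non-archimedean field with a non-trivial absolute value $|\cdot|$. Its valuation ring, maximal ideal, and residue field are $K^\circ$, $K^{\circ\circ}$, and $k$. The characteristics of $K$ and $k$ are arbitrary. The Berkovich projective line $\sP^1$ carries the weak topology. It consists of the set $\bP^1=\bP^1(K)$ of classical points and the tree $\sH^1=\sP^1\setminus\bP^1$, whose hyperbolic metric is $\rho$. For $r\in|K^\times|$, the disk $\{|z|\le r\}$ defines a type II point $\xi_{0,r}$, and $\xi_g=\xi_{0,1}$ is the Gauss point.

A \emph{direction} at $\xi\in\sP^1$ is a component of $\sP^1\setminus\{\xi\}$, and we always treat directions as subsets of $\sP^1$. We write $T_\xi\sP^1$ for the set of directions at $\xi$, and $\widevec{\xi\xi'}$ for the one containing $\xi'$. General references are \cite{BR10,BenedettoBook}.

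\subsection{Intrinsic reductions and the minimal resultant}
Let $\psi\in K(z)$ have degree $d>1$. For $y\in\sP^1$, the measure $\psi^*\delta_y=\sum_{x\in\psi^{-1}(y)}\deg_x(\psi)\,\delta_x$ counts the $d$ preimages of $y$ with their local degrees. Following \cite{okudepth}, the \emph{intrinsic reduction} $\tilde{\psi}_\xi$ at $\xi\in\sH^1$ is the selfmap of $T_\xi\sP^1$ given by the tangent map $\psi_*$ if $\psi(\xi)=\xi$, and by the constant $\widevec{\xi\psi(\xi)}$ if not. The \emph{depth} of $\Vv\in T_\xi\sP^1$ is
\begin{gather*}
 \dep_{\Vv}\tilde{\psi}_\xi:=(\psi^*\delta_\xi)(\Vv).
\end{gather*}
The map $\tilde{\psi}_\xi$ is \emph{acyclic} if its iterates are pairwise distinct. It has \emph{order} $p$ if $p$ is the least positive integer with $(\tilde{\psi}_\xi)^p=\Id$.

Rumely's function $\ordRes_\psi$ \cite{Rumely15} and the hyperbolic resultant function $\hypRes_\psi$ \cite{Okugeometric} have the same minimum locus $\MHRL(\psi)\subset\sH^1$. This is the locus where $\psi$ has semistable reduction \cite{Rumely17,okudepth}. For even $d$ it is a single point, characterized by the depth inequalities in Fact \ref{th:criterion}.

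\subsection{Main result: stationarity in every residue characteristic}
Rumely \cite{Rumely15} asked how the loci $\MHRL(\psi^j)$ of the iterates are related to one another. Jacobs and Williams \cite{JW} studied the maps whose iterates stay semistable in one coordinate. Nie and Okuyama \cite{NO24} showed that for a polynomial the loci are eventually stationary. For quadratic rational functions, the answer is the following theorem of Okuyama \cite[Theorem 1]{OkuQuad}.

\begin{mainth}\label{th:quad}
Let $\phi\in K(z)$ have degree two, and write $\MHRL(\phi)=\{\xi_\phi\}$.
\begin{enumerate}[(i)]
\item If $\tilde{\phi}_{\xi_\phi}$ is constant or acyclic, then $\MHRL(\phi^j)=\{\xi_\phi\}$ for all $j\ge1$.
\item Suppose that $\tilde{\phi}_{\xi_\phi}$ has finite order $p$. Then $p>1$, and $\xi_\phi$ lies in a Berkovich Fatou component $U$ and outside the ramification locus $\sR(\phi):=\{\xi\in\sP^1:\deg_\xi(\phi)>1\}$. Let $\xi_0$ be the point of $\sR(\phi)$ nearest to $\xi_\phi$. Then $(\xi_\phi,\xi_0]$ meets $\partial U$ in exactly one point $\xi_1$. This point is periodic, its exact period $q$ is a multiple of $p$, and
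\begin{gather}
 \MHRL(\phi^j)
 \begin{cases}
  =\{\xi_\phi\} & \text{for }1\le j<p,\\
  \subset(\xi_\phi,\xi_1) & \text{for }p\le j<q,\\
  =\{\xi_1\} & \text{for }j\ge q.
 \end{cases}\label{eq:stationarity}
\end{gather}
\end{enumerate}
\end{mainth}

This statement is stronger than the original in two respects. In \cite{OkuQuad}, part (ii) assumes $\Char k\ne2$. Also, for $p\le j<q$ the locus is placed there only in the annulus $\widevec{\xi_\phi\xi_1}\cap\widevec{\xi_1\xi_\phi}$, which contains the interval $(\xi_\phi,\xi_1)$.

The proof in \cite[\S3]{OkuQuad} obtains the periodicity of $\xi_1$ from Rivera-Letelier's classification of periodic Fatou components and his theorem on their boundaries \cite{Juan03}. It also uses the structure of the ramification locus. It then computes depths by separate recursions at $\xi_\phi$, at $\xi_1\ne\xi_0$, and at $\xi_1=\xi_0$. Part of that argument is extended to higher degrees in \cite[\S3]{OkuIndet}.

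\subsection{A closed formula for the loci}
Our proof needs none of these structure theorems, and one count of preimages replaces the recursions. The count gives the following formula, in which $|\infty|=+\infty$.

\begin{mainth}\label{th:formula}
Let $\phi\in K(z)$ have degree two, and suppose that $\tilde{\phi}_{\xi_\phi}$ has degree one. After a conjugation, $\xi_\phi=\xi_g$ and
\begin{gather}
 \phi(z)=A\Bigl(z+\frac{\eps^2}{z}\Bigr),\qquad A\in\PGL(2,K^\circ),\quad 0<|\eps|<1.\label{eq:normal}
\end{gather}
In such a coordinate, the point of $\sR(\phi)$ nearest to $\xi_\phi$ is $\xi_{0,|\eps|}$, and for every $j\ge1$,
\begin{gather}
 \MHRL(\phi^j)=\{\xi_{0,r_j}\},\qquad
 r_j:=\max\Bigl\{|\eps|,\ \min\bigl\{1,|A(0)|,\ldots,|A^j(0)|\bigr\}\Bigr\}.\label{eq:formula}
\end{gather}
\end{mainth}

Stationarity thus becomes a statement about the powers of one $2\times2$ matrix.

Several ingredients have earlier sources. The form \eqref{eq:normal} is a variant of the normal forms of Milnor \cite{Milnor93}, and the scale $|\eps|$ is that of the rescaling limits of Epstein \cite{Epstein00} and DeMarco \cite[\S5]{DeMarco07}. Our count \eqref{eq:count} is an analogue of DeMarco's formula for the iterates of a degenerate map \cite[\S2]{DeMarco05}. The point here is that it holds modulo $\eps$, and not only modulo $K^{\circ\circ}$, so it applies along the whole interval $[\xi_\phi,\xi_0]$. The two easy cases in Subsection \ref{sec:easy} are treated essentially as in \cite{OkuQuad}. The backward orbit argument in Subsection \ref{sec:boundary} is the one in Kiwi's proof of a criterion of Rivera-Letelier \cite[Theorem 2.1]{Kiwi14}.

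Section \ref{sec:background} states the three standard facts that we use. Theorem \ref{th:formula} is proved in Section \ref{sec:formula}, and Theorem \ref{th:quad} is deduced in Section \ref{sec:stationary}.

\section{Background}\label{sec:background}

Let $\psi\in K(z)$ have degree $d\ge1$.

\begin{fact}[Tangent maps and the argument principle]\label{th:argument}
Let $\xi$ be of type II. Then $\psi(\xi)$ is of type II, and $T_\xi\sP^1$ and $T_{\psi(\xi)}\sP^1$ are projective lines over $k$. The tangent map $\psi_*$ between them is a rational function of degree $\deg_\xi(\psi)\ge1$, so it is surjective. Tangent maps obey the chain rule. The map $\psi$ fixes $\xi_g$ exactly when its reduction modulo $K^{\circ\circ}$ is non-constant, and that reduction is then the tangent map at $\xi_g$. See \cite[Chapters 2 and 9]{BR10}.

For each $\Vv\in T_\xi\sP^1$ there are integers $s\ge0$ and $m\ge1$ such that
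\begin{gather}
 (\psi^*\delta_y)(\Vv)=s+m\cdot1_{\psi_*\Vv}(y)\quad\text{for all }y\in\sP^1\label{eq:AP}
\end{gather}
\cite[Proposition 3.10]{Faber13}. In particular, $\psi(\Vv)\supset\psi_*\Vv$.
\end{fact}

\begin{fact}[The stability criterion]\label{th:criterion}
If $d$ is even, then $\MHRL(\psi)$ is a single point of type II \cite{Rumely15}. A type II point $\xi$ is this point if and only if every $\Vv\in T_\xi\sP^1$ satisfies
\begin{gather}
 \dep_{\Vv}\tilde{\psi}_\xi\le\frac d2,\quad\text{with strict inequality if }\tilde{\psi}_\xi(\Vv)=\Vv.\label{eq:stable}
\end{gather}
This is \cite[Theorem C]{Rumely17} together with the numerical criterion \cite[Proposition 2.2]{Silverman98}. For the formulation by intrinsic depths, see \cite{okudepth}.
\end{fact}

\begin{fact}[The Julia set]\label{th:julia}
Let $d>1$. For every $\xi\in\sH^1$, the measures $d^{-j}(\psi^j)^*\delta_\xi$ converge weakly to the equilibrium measure of $\psi$. Its support is the Berkovich Julia set $\sJ(\psi)$, which is non-empty, closed, and totally invariant; see \cite{FR10} and \cite[Chapter 10]{BR10}. Hence $\sJ(\psi)$ is contained in every closed set $C$ that meets $\sH^1$ and satisfies $\psi^{-1}(C)\subset C$. The Berkovich Fatou components are the components of $\sP^1\setminus\sJ(\psi)$, and they are open.
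\end{fact}

\section{Proof of Theorem \ref{th:formula}}\label{sec:formula}

\subsection{The normal form}
Conjugate $\phi$ so that $\xi_\phi=\xi_g$. This point is fixed with local degree one, so it has a second preimage, lying in some direction $\Vu$ at $\xi_g$. Taking $y=\xi_g$ in \eqref{eq:AP} gives $s=1$ for $\Vu$, so $\phi(\Vu)=\sP^1$. Hence there are two classical points with the same image, one inside $\Vu$ and one outside. After a conjugation in $\PGL(2,K^\circ)$, they are $0$ and $\infty$.

Choose $B\in\PGL(2,K^\circ)$ with $B(\infty)=\phi(\infty)$. The quadratic function $B^{-1}\circ\phi$ has poles at $0$ and $\infty$, so
\begin{gather*}
 B^{-1}\circ\phi(z)=\alpha z+\beta+\gamma/z,\qquad\alpha\gamma\ne0.
\end{gather*}
Its reduction has degree one. Therefore $\alpha,\beta,\gamma\in K^\circ$, and exactly one of $\alpha,\gamma$ is a unit. Conjugating $\phi$ by $1/z$ if necessary, we may assume that it is $\alpha$. Then \eqref{eq:normal} holds with $A(w):=B(\alpha w+\beta)$ and $\eps^2:=\gamma/\alpha$.

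\subsection{Preimages modulo $\eps$}
From now on $\phi$ is as in \eqref{eq:normal}. Let $\|z,w\|$ be the chordal distance on $\bP^1$. It is a $\PGL(2,K^\circ)$-invariant ultrametric, with $\|z,0\|=\min\{1,|z|\}$ and $\|z,w\|\le|z-w|$ for $z,w\in K$. Write $z\equiv w$ if $\|z,w\|\le|\eps|$. This is an equivalence relation, and $A$ permutes its classes.

Call a direction at a type II point \emph{saturated} if its set of classical points is a union of classes. If $\Vu$ is saturated, then so is $A(\Vu)$.

\begin{lemma}\label{th:count}
Let $\Vu$ be a saturated direction at $\xi$, and let $j\ge1$. Then $\phi^j(\xi)=A^j(\xi)$ and $(\phi^j)_*\Vu=A^j(\Vu)$, and for every $y\in\sP^1$,
\begin{gather}
 \bigl((\phi^j)^*\delta_y\bigr)(\Vu)
 =\sum_{i=0}^{j-1}2^{j-1-i}\,1_{\Vu}\bigl(A^{-i}(0)\bigr)+1_{\Vu}\bigl(A^{-j}(y)\bigr).\label{eq:count}
\end{gather}
\end{lemma}

\begin{proof}
Let $y$ be classical, and put $w:=A^{-1}(y)$. If $w=\infty$, the preimages of $y$ are $z_1=0$ and $z_2=\infty$. Otherwise they are the roots of $z^2-wz+\eps^2$; one root $z_1$ satisfies $|z_1|\le|\eps|$, and the other is $z_2=w-z_1$. In both cases $z_1\equiv0$ and $z_2\equiv w$. Since $\Vu$ is saturated,
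\begin{gather}
 (\phi^*\delta_y)(\Vu)=1_{\Vu}(0)+1_{A(\Vu)}(y).\label{eq:onestep}
\end{gather}

A direction at a type II point is an open Berkovich disk. It contains some but not all classical points, and it is determined by those it contains. So comparing \eqref{eq:onestep} with \eqref{eq:AP} for classical $y$ gives $s=1_{\Vu}(0)$, $m=1$, and $\phi_*\Vu=A(\Vu)$. Hence \eqref{eq:onestep} holds for all $y\in\sP^1$. Taking boundary points gives $\phi(\xi)=A(\xi)$. This proves the case $j=1$.

Integrating \eqref{eq:onestep} against $(\phi^{j-1})^*\delta_y$, which has mass $2^{j-1}$, gives
\begin{gather*}
 \bigl((\phi^j)^*\delta_y\bigr)(\Vu)=2^{j-1}1_{\Vu}(0)+\bigl((\phi^{j-1})^*\delta_y\bigr)\bigl(A(\Vu)\bigr).
\end{gather*}
As $A(\Vu)$ is saturated, all three assertions follow by induction.
\end{proof}

For $r\in|K^\times|$ with $|\eps|\le r\le1$, let $\Vv_r$ and $\Vw_r$ be the directions at $\xi_{0,r}$ containing $0$ and $\infty$, respectively. Their classical points are $\{|z|<r\}$ and $\{|z|>r\}$. Thus $\Vw_r$ is always saturated, and $\Vv_r$ is saturated if $r>|\eps|$. For $r=|\eps|$ we use instead the involution $\sigma(z):=\eps^2/z$, which fixes $\xi_{0,|\eps|}$ and satisfies
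\begin{gather}
 \phi\circ\sigma=\phi\quad\text{and}\quad\sigma(\Vv_{|\eps|})=\Vw_{|\eps|}.\label{eq:sigma}
\end{gather}

By \eqref{eq:sigma}, the tangent map of $\phi$ at $\xi_{0,|\eps|}$ is not injective, so $\xi_{0,|\eps|}\in\sR(\phi)$. By \eqref{eq:onestep}, we have $(\phi^*\delta_y)(\Vw_{|\eps|})\le1$ for all $y$, so $\Vw_{|\eps|}$ does not meet $\sR(\phi)$. Since $\xi_g\in\Vw_{|\eps|}$, the point of $\sR(\phi)$ nearest to $\xi_g$ is $\xi_{0,|\eps|}$.

\subsection{Checking the stability criterion}
For $i\in\bZ$ put
\begin{gather*}
 t_i:=\|A^i(0),0\|,\quad\text{so that}\quad t_{-i}=t_i\quad\text{and}\quad
 r_j=\max\Bigl\{|\eps|,\min_{1\le i\le j}t_i\Bigr\}.
\end{gather*}
By Lemma \ref{th:count}, the direction $\Vv_1$ at $\xi_g=\xi_\phi$ has depth one for $\phi$ and is sent to $A(\Vv_1)$. So \eqref{eq:stable} forces $A(\Vv_1)\ne\Vv_1$, that is,
\begin{gather}
 t_1=1.\label{eq:t1}
\end{gather}

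For $r<1$, the set $D_r:=\sP^1\setminus\Vw_r$ is the closed Berkovich disk of chordal radius $r$ about $0$, and $A^i(D_r)$ is the disk of the same radius about $A^i(0)$. These two disks are equal if $t_i\le r$, and disjoint otherwise. Consequently
\begin{gather}
 A^i(\xi_{0,r})=\xi_{0,r}\ \text{ if }t_i\le r,\qquad
 A^i(\xi_{0,r})\in\Vw_r\ \text{ if }t_i>r.\label{eq:return}
\end{gather}
This also holds, trivially, for $r=1$. Since $\Vw_r$ is saturated, Lemma \ref{th:count} allows us to replace $A^i$ by $\phi^i$ in \eqref{eq:return} when $i\ge1$.

Now fix $j\ge1$, and put
\begin{gather*}
 r:=r_j,\quad\xi:=\xi_{0,r},\quad\Vv:=\Vv_r,\quad\Vw:=\Vw_r,\quad\psi:=\phi^j,\quad\mu:=\psi^*\delta_\xi.
\end{gather*}
We verify \eqref{eq:stable} for $\psi$ at $\xi$. Here depths are $\mu$-masses, $d/2=2^{j-1}$, and we use \eqref{eq:count} with $y=\xi$.

\smallskip
\emph{The direction $\Vw$.} The weights of the $j+1$ terms in \eqref{eq:count} add up to $2^j$. For $\Vu=\Vw$, the term $i=0$, of weight $2^{j-1}$, vanishes. If $t_j\le r$, then the last term vanishes too, because $A^{-j}(\xi)=\xi$. If $t_j>r$, then $r<1$ and $t_i\le r$ for some $1\le i<j$, so the $i$th term vanishes. In either case $\mu(\Vw)<2^{j-1}$.

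\smallskip
\emph{The direction $\Vv$.} Suppose that $r>|\eps|$. Then $\Vv$ is saturated, and $A^{-i}(0)\notin\Vv$ for $1\le i\le j$ because $t_i\ge r$. Also $A^{-j}(\xi)\notin\Vv$ by \eqref{eq:return}. So \eqref{eq:count} gives $\mu(\Vv)=2^{j-1}$. The direction $\tilde{\psi}_\xi(\Vv)$ is either $A^j(\Vv)$ or $\Vw$. Neither contains $0$, so $\Vv$ is not fixed.

Suppose instead that $r=|\eps|$. Then $\mu(\Vv)=\mu(\Vw)<2^{j-1}$ by \eqref{eq:sigma}. Moreover, \eqref{eq:t1} gives $j\ge2$ and $A^{-1}(0)\in\Vw$, so $\mu(\Vv)=\mu(\Vw)\ge2^{j-2}$ by \eqref{eq:count}.

\smallskip
\emph{Any other direction $\Vu$.} In both cases above, $\mu(\Vv)+\mu(\Vw)\ge2^{j-1}$. Hence
\begin{gather*}
 \mu(\Vu)\le2^{j-1}-\mu(\{\xi\}).
\end{gather*}
If $\psi(\xi)=\xi$, then $\mu(\{\xi\})>0$, so $\mu(\Vu)<2^{j-1}$. Otherwise $\tilde{\psi}_\xi$ is the constant $\Vw$ by \eqref{eq:return}, so $\Vu$ is not fixed.

\smallskip
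Thus \eqref{eq:stable} holds in every direction, and $\MHRL(\phi^j)=\{\xi_{0,r_j}\}$ by Fact \ref{th:criterion}. \qed

\section{Proof of Theorem \ref{th:quad}}\label{sec:stationary}

The reduction $\tilde{\phi}_{\xi_\phi}$ has degree $0$, $1$, or $2$. Since $k$ is infinite, it can have finite order only in degree one.

\subsection{Reductions of degree two or zero}\label{sec:easy}
Write $\xi:=\xi_\phi$. In degree two we have $\phi^{-1}(\xi)=\{\xi\}$. So all depths of all iterates vanish at $\xi$, and \eqref{eq:stable} holds.

Suppose that $\tilde{\phi}_\xi$ is the constant $\Vw$. By \eqref{eq:stable}, there are two distinct directions $\Vu_1,\Vu_2\ne\Vw$ of depth one. The set $E:=\sP^1\setminus\Vw$ is connected, contains $\xi$, and omits $\phi(\xi)$, so it lies in a single direction at $\phi(\xi)$. By \eqref{eq:AP}, every $y\in E$ therefore has, like $\xi$, one preimage in $\Vu_1$ and one in $\Vu_2$. As $\Vu_1\cup\Vu_2\subset E$, induction gives
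\begin{gather*}
 \bigl((\phi^j)^*\delta_y\bigr)(\Vu_1)=\bigl((\phi^j)^*\delta_y\bigr)(\Vu_2)=2^{j-1}\quad\text{for all }y\in E\text{ and }j\ge1.
\end{gather*}
This accounts for all preimages of points of $E$, so $\phi^j(\xi)\in\Vw$. Thus the reduction of $\phi^j$ at $\xi$ fixes only $\Vw$, which has depth zero, and \eqref{eq:stable} holds for $\phi^j$ at $\xi$.

\subsection{Reductions of degree one}\label{sec:radii}
We use the coordinate and the notation of Section \ref{sec:formula}. Since $z+\eps^2/z$ reduces to the identity, $\tilde{\phi}_{\xi_g}$ is the reduction $\tilde{A}\in\PGL(2,k)$ of $A$. By \eqref{eq:t1}, $\tilde{A}(0)\ne0$. If $\tilde{A}^i$ fixes $0$, then it fixes three distinct points, namely $0$, $\tilde{A}(0)$, and a fixed point of $\tilde{A}$. Therefore
\begin{gather}
 t_i<1\iff\tilde{A}^i(0)=0\iff\tilde{A}^i=\Id.\label{eq:order}
\end{gather}
If $\tilde{A}$ is acyclic, then $r_j=1$ for all $j$, and Theorem \ref{th:formula} completes the proof of (i).

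Assume from now on that $\tilde{A}$ has order $p$. Then $p>1$, and $r_j=1$ exactly when $j<p$. We show that the non-increasing sequence $(r_j)$ is eventually constant.

Represent $A^p$ by a matrix $G$ such that all entries of $G-I$ have absolute value at most some $\lambda<1$. The same bound then holds for $G^n-I$ for all $n\ge1$. Write $G^n=\left(\begin{smallmatrix}a_n&b_n\\c_n&d_n\end{smallmatrix}\right)$, so that $t_{pn}=|b_n/d_n|=|b_n|$. From $b_{n+1}=a_1b_n+b_1d_n$ we get, by induction,
\begin{gather}
 |b_n-nb_1|\le\lambda|b_1|.\label{eq:powers}
\end{gather}
If $\Char k=0$, then $|n|=1$, so $t_{pn}=t_p$ for all $n\ge1$. With \eqref{eq:order}, this gives $r_j=r_p$ for all $j\ge p$. If $\Char k=\ell>0$, then $t_{p\ell}\le\theta t_p$, where $\theta:=\max\{\lambda,|\ell|\}<1$. Applying this to $G^\ell,G^{\ell^2},\ldots$ with the same $\lambda$ gives $t_{p\ell^m}\le\theta^mt_p$, so $r_j=|\eps|$ for all large $j$.

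Let $r\in[|\eps|,1)$ be the eventual value of $r_j$, and put $\eta:=\xi_{0,r}\in(\xi_\phi,\xi_0]$. Let $q$ be the least index with $r_q=r$. Equivalently, $q$ is the least $i\ge1$ with $t_i\le r$. By \eqref{eq:return}, the point $\eta$ is periodic under $\phi$ with exact period $q$, and $p\mid q$ by \eqref{eq:order}. Since $r<r_j<1$ for $p\le j<q$, Theorem \ref{th:formula} gives \eqref{eq:stationarity} with $\eta$ in place of $\xi_1$.

\subsection{The Fatou boundary point}\label{sec:boundary}
It remains to prove that
\begin{gather}
 [\xi_g,\eta)\cap\sJ(\phi)=\emptyset\quad\text{and}\quad\eta\in\sJ(\phi).\label{eq:FJ}
\end{gather}
Indeed, $[\xi_g,\eta)$ then lies in one Fatou component $U$, and $\eta\in\partial U$. The connected set $U$ omits $\eta$, so it lies in $\Vw_r$, and its closure misses $(\eta,\xi_0]$. Hence $\eta$ is the only point of $\partial U$ in $(\xi_\phi,\xi_0]$.

\smallskip
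For the first assertion in \eqref{eq:FJ}, consider the closed disks $A^i(D_r)$ for $0\le i<q$. They are pairwise disjoint, and $A$ permutes them. Let $C$ be their union. Each of these disks is the complement of a saturated direction, and the identity \eqref{eq:onestep} passes to complements and to disjoint unions. So
\begin{gather*}
 (\phi^*\delta_y)(C)=1_C(0)+1_{A(C)}(y)=2\quad\text{for all }y\in C.
\end{gather*}
Thus $\phi^{-1}(C)\subset C$, and $\sJ(\phi)\subset C$ by Fact \ref{th:julia}. As $A$ is an isometry of $\sH^1$ fixing $\xi_g$, every point of $C\cap\sH^1$ is at distance at least $\rho(\xi_g,\eta)$ from $\xi_g$. So $C$ misses $[\xi_g,\eta)$.

\smallskip
For the second assertion, let $T$ be the tangent map of $\phi^q$ at $\eta$. We claim that $\Vv_r$ is not periodic under $T$ and that $\phi^2(\Vv_r)=\sP^1$. Note that, by \eqref{eq:onestep}, $\phi$ maps every saturated direction containing $0$ onto $\sP^1$.
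\begin{itemize}
\item If $r>|\eps|$, then $\Vv_r$ is such a direction. For $n\ge1$ we have $t_{qn}\ge r$, so $T^n\Vv_r=A^{qn}(\Vv_r)$ omits $0$ and differs from $\Vv_r$.
\item If $r=|\eps|$, then \eqref{eq:sigma} gives $T\Vv_r=T\Vw_r=\Vw_r$, so $\Vv_r$ is not periodic. It also gives $\phi(\Vv_r)=\phi(\Vw_r)\supset A(\Vw_r)$. The direction $A(\Vw_r)$ is saturated, and it contains $0$ by \eqref{eq:t1}.
\end{itemize}
This proves the claim.

Since $T$ is surjective, we can choose directions $\Vu_0=\Vv_r,\Vu_1,\Vu_2,\ldots$ at $\eta$ with $T\Vu_{n+1}=\Vu_n$. They are pairwise distinct, because $\Vv_r$ is not periodic. By Fact \ref{th:argument} we have $\phi^{qn}(\Vu_n)\supset\Vv_r$, so $\phi^{qn+2}(\Vu_n)=\sP^1$. As $\sJ(\phi)$ is non-empty and totally invariant, it meets every $\Vu_n$. Each neighborhood of $\eta$ contains all but finitely many directions at $\eta$, so $\eta$ belongs to the closed set $\sJ(\phi)$.

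This proves \eqref{eq:FJ}, and with it Theorem \ref{th:quad}. \qed

\begin{remark}[The transitional range]
Subsection \ref{sec:radii} shows that $q=p$ if $\Char k=0$, and that $\xi_1=\xi_0$ if $\Char k=\ell>0$. In the latter case, \eqref{eq:powers} applied to $G^{\ell^m}$ gives $t_{p\ell^mn}=t_{p\ell^m}$ whenever $\ell\nmid n$. So the locus can move only at the indices $j=p\ell^m$, and $q/p$ is a power of $\ell$. This accounts for the staircase behavior reported after Theorem 1 in \cite{OkuQuad}.

For example, let $\ell$ be any prime, and let $\phi(z)=z+1+\eps^2/z$ over $\bC_\ell$ with $0<|\eps|<1$. Then $A(z)=z+1$, and $\xi_\phi=\xi_g$ by \eqref{eq:stable}. We find
\begin{gather*}
 r_j=\max\bigl\{|\eps|,|\ell|^m\bigr\}\quad\text{for }\ell^m\le j<\ell^{m+1},
\end{gather*}
so the number of steps tends to infinity as $\eps\to0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR10} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

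\bibitem{BenedettoBook} R. L. Benedetto, \emph{Dynamics in one non-archimedean variable}, Grad. Stud. Math. 198, Amer. Math. Soc., 2019.

\bibitem{DeMarco05} L. DeMarco, \emph{Iteration at the boundary of the space of rational maps}, Duke Math. J. \textbf{130} (2005), 169--197.

\bibitem{DeMarco07} L. DeMarco, \emph{The moduli space of quadratic rational maps}, J. Amer. Math. Soc. \textbf{20} (2007), 321--355.

\bibitem{Epstein00} A. L. Epstein, \emph{Bounded hyperbolic components of quadratic rational maps}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 727--748.

\bibitem{Faber13} X. Faber, \emph{Topology and geometry of the Berkovich ramification locus for rational functions, I}, Manuscripta Math. \textbf{142} (2013), 439--474.

\bibitem{FR10} C. Favre and J. Rivera-Letelier, \emph{Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique}, Proc. Lond. Math. Soc. (3) \textbf{100} (2010), 116--154.

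\bibitem{JW} K. Jacobs and P. Williams, \emph{Iteration and the minimal resultant}, arXiv:1608.02155.

\bibitem{Kiwi14} J. Kiwi, \emph{Puiseux series dynamics of quadratic rational maps}, Israel J. Math. \textbf{201} (2014), 631--700.

\bibitem{Milnor93} J. Milnor, \emph{Geometry and dynamics of quadratic rational maps}, Experiment. Math. \textbf{2} (1993), 37--83.

\bibitem{NO24} H. Nie and Y. Okuyama, \emph{Resultant measures and minimal resultant loci for non-archimedean polynomial dynamics}, arXiv:2005.05804.

\bibitem{Okugeometric} Y. Okuyama, \emph{Geometric formulas on Rumely's weight function and crucial measure in non-archimedean dynamics}, Math. Ann. \textbf{376} (2020), 913--956.

\bibitem{okudepth} Y. Okuyama, \emph{The intrinsic reductions and the intrinsic depths in non-archimedean dynamics}, arXiv:2408.04415.

\bibitem{OkuQuad} Y. Okuyama, \emph{Intrinsic semistable reduction loci for the iterations of non-archimedean quadratic rational functions and moduli-theoretic applications}, arXiv:2603.03709.

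\bibitem{OkuIndet} Y. Okuyama, \emph{Intrinsic reduction data and the loci related to indeterminacy of iterate maps for rational functions}, arXiv:2611.16784.

\bibitem{Juan03} J. Rivera-Letelier, \emph{Dynamique des fonctions rationnelles sur des corps locaux}, Ast\'erisque \textbf{287} (2003), 147--230.

\bibitem{Rumely15} R. Rumely, \emph{The minimal resultant locus}, Acta Arith. \textbf{169} (2015), 251--290.

\bibitem{Rumely17} R. Rumely, \emph{A new equivariant in nonarchimedean dynamics}, Algebra Number Theory \textbf{11} (2017), 841--884.

\bibitem{Silverman98} J. H. Silverman, \emph{The space of rational maps on $\mathbf{P}^1$}, Duke Math. J. \textbf{94} (1998), 41--77.

\end{thebibliography}

\end{document}
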